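\documentclass[aip]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\def\rd{\mathrm{d}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\im{\operatorname{im}}

\begin{document}

\title{Classification of conservation laws of the generalized Riemann equations at arbitrary $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the local conservation laws of the generalized Riemann equation for every $N\geq2$, with no bound on their order. Away from uniform flows, each smooth conservation law independent of $x$ and $t$ is locally equivalent to one of the form $F_t+(uF)_x=0$. Each such law that is polynomial, or analytic at a uniform flow, reduces to $F_t+(uF)_x=I_x$, where $F$ is affine in the first derivatives and $I$ is an invariant of the binary form of degree $N-1$. The invariant is unique up to an additive constant, and every invariant occurs. We give formulas for all these densities, count the polynomial ones, and list bases at $N=2,3$.
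\end{abstract}

\keywords{generalized Riemann equations, conserved density, classification, invariants of binary forms}

\maketitle

\section{Introduction}
The Riemann equation $u_t+uu_x=0$ describes particles that move with constant velocity. If the velocity of each particle is allowed to be a polynomial in time of degree less than $N$, one arrives at the generalized Riemann equation of Holm and Pavlov, \cite{PopPry,GPPP,PAPP}
\begin{equation*}
(\partial_t+u\partial_x)^Nu=0 .
\end{equation*}
With $u_1=u$ and $u_{N+1}=0$ it takes the evolutionary form
\begin{equation}\label{gr}
u_{j,t}=u_{j+1}-u_1u_{j,x}\quad(j=1,\dots,N).
\end{equation}
We assume $N\geq2$ throughout. The case $N=2$ is the potential form of the Gurevich-Zybin system. \cite{Pavlov,brudas}

The system \eqref{gr} has a Lax representation for every $N$, \cite{Popo} and many polynomial and non-polynomial conserved densities have been found, mainly for small $N$. \cite{brudas,Pavlov,PopPry,Popo} A large part of them satisfy the same law, \cite{Popo}
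\begin{equation}\label{adv}
\partial_tF+\partial_x(u_1F)=0 .
\end{equation}
We call such densities \emph{advected}.

Advected densities containing arbitrary functions were found by Olver and Nutku \cite{olvnut} for the Riemann equation and by Tian and Liu \cite{LiuTian} for the Hunter-Saxton equation. The work closest to ours is that of Gao, Tian, Liu and Feng. \cite{GTLF} At $N=2,3,4$ they found the solutions of \eqref{adv} that are independent of $x$ and $t$ in the region $u_Nu_{N,x}\neq0$, and they built a second family of densities with other fluxes. They also noted that the two families are not exhaustive. The journal version of their work, \cite{GTLF2} which we cite from memory and do not use in any proof, extends both families to arbitrary $N$. These results construct conservation laws of a prescribed shape. We know of no description of all conservation laws of \eqref{gr}, or even of all polynomial ones.

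In this paper we give such a description. For laws independent of $x$ and $t$, the answer depends on whether one works near a \emph{uniform flow}, that is, a solution $u_1=\mathrm{const}$, $u_2=\dots=u_N=0$. Away from uniform flows, every such law is locally equivalent to an advected one. This explains why \eqref{adv} is so common, and it shows that the second family just mentioned reduces locally to the first. Our main result, proposition \ref{prop:main}, concerns densities that are polynomial or analytic at a uniform flow. It reduces them to two explicit first order expressions, and it identifies the quotient by the advected densities with the space of invariants of the binary form of degree $N-1$ that have no constant term. In particular, this quotient is zero at $N=2$ and infinite-dimensional for every $N\geq3$.

Section II contains the local classification of smooth densities. Section III bounds the order of polynomial and analytic densities, and section IV classifies them and counts the polynomial ones. Section V works out the cases $N=2,3,4$, and section VI states what remains open.

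\section{Smooth conservation laws}\label{sec:2}
Put $u_0=x$, $u_{j,k}=\partial_x^ku_j$ and $u_{j,x}=u_{j,1}$, so that $u_{0,x}=1$. The jet space has coordinates $x,t$ and $u_{j,k}$ $(1\leq j\leq N,\ k\geq0)$. Functions are smooth and depend on finitely many coordinates. For a point $p$ of the jet space, ``near $p$'' means near its projection to a jet space of sufficiently high finite order. We write $\partial_j=\partial/\partial u_j$, and $D_x,D_t$ for the total derivatives on solutions of \eqref{gr}. The operators
\begin{equation*}
\cD=D_t+u_1D_x,\qquad \cL=\cD+u_{1,x}
\end{equation*}
satisfy
\begin{equation}\label{id}
\cL(fF)=(\cD f)F+f\cL F,\quad \cL D_x=D_x\cD,\quad \cD u_j=u_{j+1},\quad \cL u_{j,x}=u_{j+1,x}
\end{equation}
for $0\leq j\leq N$. The Leibniz rule gives
\begin{equation}\label{vf}
\cD u_{j,k}=u_{j+1,k}-\sum_{i=1}^k\binom ki u_{1,i}\,u_{j,k+1-i}.
\end{equation}
Hence $\cD$ is a vector field on each jet space of finite order.

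A function $F$ is a \emph{conserved density} if
\begin{equation}\label{cl}
\cL F=D_xQ
\end{equation}
for some $Q$, that is, if $D_tF=D_x(Q-u_1F)$. It is advected if $\cL F=0$. Total derivatives $D_xR$ are \emph{trivial}, and two densities are \emph{equivalent} if their difference is trivial. Subtracting $D_xR$ from $F$ subtracts $\cD R$ from $Q$.

A function is \emph{autonomous} if it does not contain $x$ or $t$ explicitly. If $D_xP$ is autonomous, then $D_x$ annihilates the partial derivatives $\partial P/\partial x$ and $\partial P/\partial t$, so these depend on $t$ only. Therefore
\begin{equation}\label{aut}
P=\kappa x+b(t)+P_0,\qquad \kappa\ \text{constant},\quad P_0\ \text{autonomous}.
\end{equation}

A \emph{clock} at $p$ is a function $s$, defined near $p$, with $\cD s=1$ and $s(p)=0$. The function $t-t(p)$ is always a clock. Up to additive constants, so are $u_{N-1}/u_N$ and $u_{N-1,x}/u_{N,x}$ wherever they are defined.

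\begin{lem}\label{lem:clock}
An autonomous clock exists at $p$ if and only if $p$ is not the jet of a uniform flow.
\end{lem}
\begin{proof}
By the flow box theorem, applied in the coordinates $u_{j,k}$, such a clock exists if and only if some $\cD u_{j,k}$ is nonzero at $p$. Put $c=u_1(p)$ and consider the formal series $\varphi_j(z)=\sum_ku_{j,k}(p)z^k/k!$, with $\varphi_{N+1}=0$. All $\cD u_{j,k}$ vanish at $p$ exactly when
\begin{equation*}
\varphi_{j+1}=(\varphi_1-c)\varphi_j'\quad(1\leq j\leq N).
\end{equation*}
Uniform flows satisfy these equations. Conversely, suppose they hold and $\varphi_1$ is not constant. By induction each $\varphi_{j+1}$ is nonzero and vanishes at $z=0$, so it is not constant. This contradicts $\varphi_{N+1}=0$. Thus $\varphi_1=c$ and $\varphi_2=\dots=\varphi_N=0$.
\end{proof}

The next construction combines integration along characteristics \cite{Pavlov,PopPry} with differentiation relative to an advected density. \cite{olvnut,Popo,GTLF} For a parameter $\sigma$, let
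\begin{equation}\label{U}
U_j=\sum_{i=0}^{N-j}\frac{(-\sigma)^i}{i!}u_{j+i}\quad(0\leq j\leq N),\qquad \rho=D_xU_0,\qquad U_{j,k}=(\rho^{-1}D_x)^kU_j .
\end{equation}
Given a clock $s$ at $p$ and a function $G(x,u_{j,k})$ defined near $p$, put
\begin{equation}\label{Gs}
G^s=\rho\,G(U_0,U_{j,k})\big|_{\sigma=s}.
\end{equation}
The substitution $\sigma=s$ is made after all the differentiations.

\begin{lem}\label{lem:Gs}
Near $p$, the function $G^s$ is the unique advected density that equals $G$ on the hypersurface $s=0$. It is autonomous if $G$ and $s$ are.
\end{lem}
\begin{proof}
By \eqref{id}, $(\cD+\partial_\sigma)U_j=0$. If $(\cD+\partial_\sigma)f=0$, then $(\cL+\partial_\sigma)D_xf=0$. In particular $(\cL+\partial_\sigma)\rho=0$, and so $(\cD+\partial_\sigma)(\rho^{-1}D_xf)=0$. By induction $\cD+\partial_\sigma$ annihilates every $U_{j,k}$. Since $\cD s=1$, the chain rule gives $\cL G^s=0$.

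At $\sigma=0$ we have $\rho=1$, $U_0=x$ and $U_{j,k}=u_{j,k}$, so $G^s=G$ on $s=0$. Uniqueness holds because $\cL F=0$ is a linear ordinary differential equation along the trajectories of $\cD$, which are transverse to $s=0$. Finally, $\rho$ and the $U_{j,k}$ with $j\geq1$ are autonomous.
\end{proof}

Now let \eqref{cl} be any conservation law near $p$, and let $s$ be a clock. Integrating along the trajectories of $\cD$, we obtain $R$ such that
\begin{equation}\label{R}
\cD R=Q,\qquad R|_{s=0}=0 .
\end{equation}
Then $F-D_xR$ is advected.

First take $s=t-t(p)$. In this case $D_xR$ also vanishes on $s=0$, so lemma \ref{lem:Gs} gives $F-D_xR=G^s$ with $G=F|_{t=t(p)}$. If $G=D_xP(x,u_{j,k})$, then $G^s$ is the total derivative of $P(U_0,U_{j,k})|_{\sigma=s}$, because $D_xs=0$, $D_xU_0=\rho$ and $D_xU_{j,k}=\rho U_{j,k+1}$. Conversely, if $G^s$ is trivial, restriction to $t=t(p)$ shows that $G$ is a total derivative.

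Next let $F$ and $s$ be autonomous. By \eqref{aut} we may take $Q=\kappa x+Q_0$ with $Q_0$ autonomous. The constant $\kappa$ is determined by $F$, since $Q$ is determined up to a function of $t$. The autonomous function
\begin{equation*}
F_*=\sum_{i=0}^N\frac{(-1)^is^{i+1}}{(i+1)!}\,u_{i,x}
\end{equation*}
satisfies $\cL F_*=1=D_xx$, as the sum telescopes under \eqref{id}. (At $N=3$, solutions of this equation appear in Ref.~\onlinecite{PopPry}.) Thus $\cL(F-\kappa F_*)=D_xQ_0$. The solution $R$ of \eqref{R} with $Q_0$ in place of $Q$ is autonomous. Hence $G=F-\kappa F_*-D_xR$ is autonomous and advected, and $G=G^s$ by lemma \ref{lem:Gs}. We have proved the following.

\begin{prop}\label{prop:local}
(i) Let $p$ be any point and $s=t-t(p)$. Near $p$, the map $G\mapsto G^s$ is a bijection from functions $G(x,u_{j,k})$ modulo total derivatives onto conserved densities of \eqref{gr} modulo trivial ones.

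(ii) Suppose that $p$ is not the jet of a uniform flow, and let $s$ be an autonomous clock at $p$. The autonomous conserved densities near $p$ are exactly
\begin{equation*}
F=G^s+\kappa F_*+D_xR ,
\end{equation*}
where $G$ and $R$ are arbitrary autonomous functions and $\kappa$ is a constant. The flux can be chosen autonomous if and only if $\kappa=0$. In that case $F$ is equivalent to an autonomous advected density.
\end{prop}

The second family of Ref.~\onlinecite{GTLF} has autonomous densities and fluxes and is defined where $u_{N,x}\neq0$. By part (ii), its members are locally equivalent to autonomous advected densities. More generally, in the region $u_Nu_{N,x}\neq0$ the first family of that paper represents locally every conservation law with autonomous density and flux.

Part (ii) says nothing about uniform flows, and it does not detect which laws have polynomial densities. We turn to these questions now.

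\section{Densities polynomial in the derivatives}
Call a function \emph{affine} if it has the form $\sum_{j=0}^Nf_ju_{j,x}$, where the $f_j$ depend only on $t,u_0,\dots,u_N$. The term with $j=0$ is just $f_0$.

\begin{lem}\label{lem:nil}
Let $\psi$ be a polynomial in the $u_{j,k}$ with $k\geq1$, whose coefficients are smooth functions of $t,u_0,\dots,u_N$. If $\cL^m\psi=0$ for some $m\geq1$, then $\psi$ is affine.
\end{lem}
\begin{proof}
We pass formally to a Lagrangian label $y$. Let $\xi_{j,k}$ $(0\leq j\leq N,\ k\geq1)$ be indeterminates standing for $\partial_y^ku_j$, and put $\omega=\xi_{0,1}$. On polynomials in the $\xi_{j,k}$ and $\omega^{-1}$, with the same smooth coefficients, consider the commuting derivations
\begin{equation*}
D_y=\sum_{j=0}^N\Big(\xi_{j,1}\partial_j+\sum_{k\geq1}\xi_{j,k+1}\frac{\partial}{\partial\xi_{j,k}}\Big),\qquad
T=\frac{\partial}{\partial t}+\sum_{j=0}^{N-1}\Big(u_{j+1}\partial_j+\sum_{k\geq1}\xi_{j+1,k}\frac{\partial}{\partial\xi_{j,k}}\Big).
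\end{equation*}
Let $\pi$ be the substitution $u_{j,k}\mapsto(\omega^{-1}D_y)^ku_j$, so that $\pi D_x=\omega^{-1}D_y\pi$. The identity $\pi\cD=T\pi$ holds on the coefficients. It extends to all $u_{j,k}$ by induction on $k$, because
\begin{equation*}
[\cD,D_x]=-u_{1,x}D_x,\qquad [T,\omega^{-1}D_y]=-\pi(u_{1,x})\,\omega^{-1}D_y .
\end{equation*}
As $T\omega=\omega\pi(u_{1,x})$, we get $T(\omega\pi f)=\omega\pi(\cL f)$ for every $f$. Hence $\Psi=\omega\pi\psi$ satisfies $T^m\Psi=0$.

Regard $\Psi$ as a Laurent polynomial in $\omega$. The only term of $T$ that involves $\omega$ is $\xi_{1,1}\partial/\partial\omega$. If the lowest term of $\Psi$ were $a\omega^{-r}$ with $r\geq1$ and $a\neq0$, then the lowest term of $T^m\Psi$ would be
\begin{equation*}
(-1)^mr(r+1)\cdots(r+m-1)\,a\,\xi_{1,1}^m\,\omega^{-r-m}\neq0 .
\end{equation*}
So $\Psi$ contains no negative power of $\omega$. It is also homogeneous of degree one for the grading $\deg\xi_{j,k}=k$, since $\omega^{-1}D_y$ has degree zero. Therefore $\Psi=\sum_jf_j\xi_{j,1}$. The substitution $\omega=1$, $\xi_{0,k}=0$ $(k\geq2)$, $\xi_{j,k}=u_{j,k}$ $(j\geq1)$ sends $\Psi$ back to $\psi$, which is thus affine.
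\end{proof}

\begin{lem}\label{lem:grad}
If $F$ is a conserved density, then its variational derivatives $\psi_j=\delta F/\delta u_j$ $(1\leq j\leq N)$ satisfy $\cL^{N+1}\psi_j=0$.
\end{lem}
\begin{proof}
The variational derivatives of a conserved density of an evolution system solve the adjoint of the linearized system. \cite{Olver} Put $\psi_0=-\sum_{j=1}^Nu_{j,x}\psi_j$. For \eqref{gr} the adjoint system reads $\cL\psi_j=-\psi_{j-1}$ $(1\leq j\leq N)$. By \eqref{id},
\begin{equation*}
\cL\psi_0=\sum_{j=1}^N\big(u_{j,x}\psi_{j-1}-u_{j+1,x}\psi_j\big)+u_{1,x}\sum_{j=1}^Nu_{j,x}\psi_j=u_{1,x}\psi_0-u_{1,x}\psi_0=0 .
\end{equation*}
Hence $\cL^{j+1}\psi_j=0$.
\end{proof}

Let $F$ be a conserved density that is polynomial in the derivatives. By lemmas \ref{lem:nil} and \ref{lem:grad}, all $\psi_j$ are affine.

The same is true if $F$ is autonomous and analytic at the origin, the point where all $u_{j,k}$ vanish. Indeed, give $u_{j,k}$ the degree $j$. By \eqref{vf}, $\cL$ raises this degree by one. The homogeneous components of the Taylor series of $\psi_j$ are polynomials, since only finitely many variables occur and all have positive degree. Each component is annihilated by $\cL^{N+1}$, so it is affine. Therefore $\psi_j$ is affine.

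To recover $F$, fix constants $a_1,\dots,a_N$ and write $u^\lambda=a+\lambda(u-a)$. Differentiating $F[u^\lambda]$ in $\lambda$ and integrating by parts gives the homotopy formula \cite{Olver}
\begin{equation*}
F[u]=F[a]+\int_0^1\sum_{j=1}^N(u_j-a_j)\,\psi_j[u^\lambda]\,\rd\lambda+D_xR .
\end{equation*}
The first two terms on the right are affine. With $a=0$, these operations preserve the class of autonomous polynomials and the class of autonomous functions analytic at the origin. Applying proposition \ref{prop:local}(i) to the affine part, we obtain the next result.

\begin{prop}\label{prop:affine}
(i) A conserved density that is polynomial in the derivatives, with coefficients smooth in $t,x,u_1,\dots,u_N$, is equivalent near any point $p$ to
\begin{equation}\label{oneform}
\sum_{j=0}^Ng_j(c_0,\dots,c_N)\,D_xc_j,\qquad c_j=U_j|_{\sigma=t-t(p)} .
\end{equation}
Every such expression is conserved. It is trivial if and only if the one-form $\sum_jg_j\rd c_j$ is closed.

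(ii) An autonomous conserved density that is polynomial, or analytic at the origin, is the sum of an affine density and a total derivative $D_xR$. The affine density and $R$ are autonomous, and they are polynomial or analytic respectively.
\end{prop}

Thus the only laws polynomial in the derivatives are the Poincar\'e integral invariants \cite{Cartan} of the characteristic system. For example, at $N=2$ and $t(p)=0$, the densities $c_2D_xc_0$ and $c_1D_xc_0$ are equivalent to
\begin{equation*}
u_2-tu_2u_{1,x}\qquad\text{and}\qquad u_1-tu_2+\tfrac12t^2u_2u_{1,x}.
\end{equation*}
Up to scaling, these are the two time-dependent densities of Popowicz \cite{Popo} that Ref.~\onlinecite{GTLF} lists as missing from its families. Part (ii) also shows why the known autonomous densities of higher order contain radicals or denominators.

Analyticity in part (ii) cannot be weakened to smoothness. Let $\eta_j$ be $D_xU_j$ evaluated at $\sigma=u_{N-1}/u_N$. As in lemma \ref{lem:Gs}, $\cL\eta_j=0$, and hence
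\begin{equation}\label{flat}
F=e^{-1/u_N^2}\big(\eta_0^2+\dots+\eta_N^2\big)^{1/2}
\end{equation}
is advected where $u_N\neq0$. Since $\sum_i\sigma^i\eta_i/i!=1$, the radicand is locally bounded below by a positive multiple of a power of $|u_N|$. So $F$ extends smoothly by zero to $u_N=0$. Its Hessian in the first derivatives does not vanish on any open set. Its variational derivatives are therefore of second order, and $F$ is not equivalent to an affine density.

\section{Polynomial and analytic conservation laws}
The Galilean transformation $x\mapsto x-ct$, $u_1\mapsto u_1-c$ preserves $\cD$, $\cL$, $D_x$ and autonomy. It takes any uniform flow to the zero solution, so we work at the origin. Let $\cA$ denote either the polynomials or the convergent power series in $u_1,\dots,u_N$.

\subsection{Reduction to invariants of a binary form}
On $\cA$ the operator $\cD$ acts as the first of the derivations
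\begin{equation*}
Y=\sum_{j=1}^{N-1}u_{j+1}\partial_j,\qquad Z=\sum_{j=1}^{N-1}j(N-j)u_j\partial_{j+1},\qquad H=\sum_{j=1}^N(2j-N-1)u_j\partial_j .
\end{equation*}
They satisfy $[Y,Z]=H$, $[H,Y]=2Y$ and $[H,Z]=-2Z$. This is the classical action \cite{OlverCIT} of $\mathfrak{sl}_2$ on the coefficients of the binary form of degree $N-1$
\begin{equation*}
u_1+u_2\tau+\dots+u_N\frac{\tau^{N-1}}{(N-1)!},
\end{equation*}
which is the velocity of a particle after time $\tau$. An \emph{invariant} is an element of $\cA$ annihilated by both $Y$ and $Z$. \emph{Weight} means eigenvalue of $H$.

Every finite-dimensional $\mathfrak{sl}_2$-module is a direct sum of irreducible modules $V_m$. The weights $m,m-2,\dots,-m$ of $V_m$ each occur once, and a nonzero vector of weight $m$ in $\ker Y$ generates a copy of $V_m$. \cite{Hum} We use the following standard consequences for such modules.
\begin{itemize}
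\item[(S1)] The module is $\im Y\oplus\ker Z$. The weights in $\ker Z$ are at most zero, and its vectors of weight zero also lie in $\ker Y$.
\item[(S2)] The eigenvalues of $ZY$ are non-negative integers.
\item[(S3)] The map $Y^a$ from weight $\lambda$ to weight $\lambda+2a$ is injective if $\lambda+a\leq0$ and surjective if $\lambda+a\geq0$.
\end{itemize}
We shall normalize $Q$ by means of (S1), an idea taken from the theory of nilpotent normal forms. \cite{CS} On $\cA$ we have $\partial_0=0$ and
\begin{equation}\label{comm}
[\partial_j,Y]=\partial_{j-1}\quad(1\leq j\leq N),\qquad [\partial_j,Z]=j(N-j)\partial_{j+1}\quad(1\leq j<N).
\end{equation}

\begin{lem}\label{lem:split}
(i) Let $f\in\cA$. If $Yf=\partial_Nf=0$, or if $Zf=\partial_1f=0$, then $f$ is constant.

(ii) Every $Q\in\cA$ can be written as $YR+K$ with $R,K\in\cA$ and $ZK=0$.
\end{lem}
\begin{proof}
In (i), the relations \eqref{comm} show successively that all $\partial_jf$ vanish.

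For polynomials, (ii) is (S1) applied in each degree. For power series we must check convergence. Put $b_j=\sqrt{j(N-j)}$ and $z_j=u_j/(b_1\cdots b_{j-1})$. Then
\begin{equation*}
Y=\sum_jb_jz_{j+1}\frac{\partial}{\partial z_j},\qquad Z=\sum_jb_jz_j\frac{\partial}{\partial z_{j+1}} .
\end{equation*}
On homogeneous polynomials of degree $n$, take the normalized Fischer inner product, for which the monomials are orthogonal and $\|z^\alpha\|^2=\alpha!/n!$. Then $Z$ is the adjoint of $Y$. Write the component of $Q$ of degree $n$ as an orthogonal sum $Q_n=YR_n+K_n$, with $ZK_n=0$ and $R_n\perp\ker Y$. By (S2), $\|R_n\|\leq\|YR_n\|$. Hence $\|R_n\|$ and $\|K_n\|$ are at most $\|Q_n\|$. Since $N^{-n}\leq\alpha!/n!\leq1$, a power series converges near the origin exactly when the norms of its components grow at most geometrically. So $\sum R_n$ and $\sum K_n$ converge.
\end{proof}

For an affine $F=\sum_{j=0}^Nf_ju_{j,x}$ with $f_j\in\cA$, and a function $Q(u_1,\dots,u_N)$, equation \eqref{cl} is equivalent to
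\begin{equation}\label{det}
Yf_0=0,\qquad Yf_j+f_{j-1}=\partial_jQ\quad(1\leq j\leq N).
\end{equation}
The next lemma shows that very few elements of $\ker Z$ can occur as $Q$.

\begin{lem}\label{lem:key}
Suppose that \eqref{det} holds with $Q=K\in\cA$ and $ZK=0$. Then $K=I+cu_1$, where $I$ is an invariant and $c$ is a constant.
\end{lem}
\begin{proof}
The system \eqref{det} splits by degree and by weight. So we may assume that $K$ is a homogeneous polynomial of degree $n\geq1$ and weight $-r$, and that $f_j$ has degree $n-1$ and weight $N-1-r-2j$. By (S1) we have $r\geq0$, and $K$ is an invariant if $r=0$.

Let $r\geq1$ and put $m=N-1-r$. Since $Yf_0=0$, the module $M$ generated by $f_0$ is either zero or a copy of $V_m$. The algebra $\mathfrak{sl}_2$ acts by Lie derivatives on the space $\Omega$ of one-forms in $u_1,\dots,u_N$ whose coefficients are homogeneous of degree $n-1$. The forms with coefficients in $M$ make up a submodule $\Omega_M$. The last $N$ equations of \eqref{det} say that
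\begin{equation*}
\rd K=f_0\,\rd u_1+Y\Big(\sum_{j=1}^Nf_j\,\rd u_j\Big),
\end{equation*}
while $Z\,\rd K=\rd(ZK)=0$. The class of $\rd K$ in $\Omega/\Omega_M$ therefore lies in both $\im Y$ and $\ker Z$. By (S1) it is zero. Thus $\partial_jK\in M$ for every $j$.

The weight of $\partial_NK$ is $-r-N+1<-m$, so $\partial_NK=0$. The weight of $\partial_1K$ is $m$, so $\partial_1K$ is a scalar multiple of $f_0$. Hence $\partial_1K$ is annihilated by $Y$ and by $\partial_N$, and it equals a constant $c$ by lemma \ref{lem:split}(i). Then $K-cu_1$ is annihilated by $Z$ and by $\partial_1$, and it vanishes at the origin. The same lemma gives $K=cu_1$.
\end{proof}

We now solve \eqref{det} for the remaining values of $Q$. For $Q=cu_1$, a solution is $F=c$. For $Q=0$, the system determines all $f_j$ from $g=f_N$, and its general solution is
\begin{equation}\label{Ag}
A_g=\sum_{j=0}^N\big((-Y)^{N-j}g\big)\,u_{j,x},\qquad Y^{N+1}g=0 .
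\end{equation}
For an invariant $I$, relation \eqref{comm} gives $Y\partial_{j+1}I=-\partial_jI$. Hence $f_j=(N-j)\partial_{j+1}I$ $(j<N)$ and $f_N=0$ solve \eqref{det} with $Q=I$. In other words,
\begin{equation}\label{BI}
B_I=\sum_{j=0}^{N-1}(N-j)\frac{\partial I}{\partial u_{j+1}}\,u_{j,x}\qquad\text{satisfies}\qquad \cL B_I=D_xI .
\end{equation}

For an autonomous function $F$, let $F^\circ$ be the result of setting $u_{j,k}=0$ for all $j,k\geq1$. We can now state the main result.

\begin{prop}\label{prop:main}
The autonomous conserved densities of \eqref{gr} that are polynomial (respectively, analytic at the origin) are exactly
\begin{equation}\label{main}
F=A_g+B_I+c+D_xR .
\end{equation}
Here $g\in\cA$ satisfies $Y^{N+1}g=0$, $I\in\cA$ is an invariant with $I(0)=0$, $c$ is a constant, and $R$ is autonomous and polynomial (respectively, analytic at the origin). Moreover:
\begin{itemize}
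\item[(i)] $N\partial_1I$ is the component of $F^\circ$ of weight $N-1$, and $I$ depends only on the equivalence class of $F$.
\item[(ii)] $F$ is equivalent near the origin to a smooth autonomous advected density if and only if $I=0$.
\item[(iii)] $F$ is trivial if and only if $I=0$ and $g=\partial_N\phi$ for some $\phi\in\cA$ with $Y\phi=0$.
\end{itemize}
\end{prop}
\begin{proof}
Every expression \eqref{main} is conserved, by \eqref{Ag} and \eqref{BI}. Conversely, let $F$ be conserved. By proposition \ref{prop:affine}(ii) we may assume that $F$ is affine with coefficients in $\cA$. By \eqref{aut} we may take $Q=\kappa x+Q_0$ with $Q_0$ autonomous. Both $\cL F$ and $D_xQ_0$ vanish at the origin, so $\kappa=0$. As $\cL F$ has order at most one, $Q$ contains no derivatives. Thus \eqref{det} holds, and it shows that $Q\in\cA$.

Write $Q=YR+K$ as in lemma \ref{lem:split}(ii). Then $F-D_xR$ is affine and $\cL(F-D_xR)=D_xK$. By lemma \ref{lem:key}, $K=I+cu_1$, and we may drop the constant term of $I$. The affine density $F-D_xR-B_I-c$ is advected, so it equals some $A_g$. This proves \eqref{main}.

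(i) We have $F^\circ=(-Y)^Ng+N\partial_1I+c$. The first term lies in $\ker Y\cap\im Y^N$. Since $Y^N$ vanishes on $V_m$ for $m<N$, this term contains only weights at least $N$. The second term has weight $N-1$, and the third has weight $0\neq N-1$. By \eqref{aut}, passing to an equivalent autonomous density changes $F^\circ$ only by a constant. Finally, $\partial_1I$ determines $I$ by lemma \ref{lem:split}(i).

(ii) If $I=0$, then $F$ is equivalent to $A_g$. Conversely, suppose that $F$ is equivalent to a smooth autonomous advected density. By \eqref{aut}, $\cL(B_I+c'+D_xP_0)=0$ for some constant $c'$ and some smooth autonomous $P_0$. Then $I+c'u_1+\cD P_0$ is constant, and it vanishes at the origin. By \eqref{vf}, $(\cD P_0)^\circ=YP_0^\circ$, so $I+c'u_1=-YP_0^\circ$. Taking Taylor series, we see that each homogeneous component of $I+c'u_1$ lies in $\im Y\cap\ker Z=0$. As $I$ and $u_1$ have different weights, $I=0$.

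(iii) Let $F$ be trivial. Then $I=0$ by (i), and \eqref{aut} gives $A_g=\kappa+D_x\phi$ with $\phi$ autonomous. Evaluation at the origin gives $\kappa=0$. Since $A_g$ is affine, $\phi$ contains no derivatives and $\partial_j\phi=(-Y)^{N-j}g$. Hence $\phi\in\cA$ and $g=\partial_N\phi$. Also $D_xY\phi=\cL A_g=0$, and $Y\phi$ vanishes at the origin, so $Y\phi=0$. Conversely, if $Y\phi=0$, then \eqref{comm} gives $(-Y)^{N-j}\partial_N\phi=\partial_j\phi$, so $A_{\partial_N\phi}=D_x\phi$.
\end{proof}

The space of these conserved densities modulo trivial ones is therefore isomorphic to
\begin{equation}\label{space}
\frac{\ker Y^{N+1}}{\partial_N(\ker Y)}\ \oplus\ \{\text{invariants without constant term}\},
\end{equation}
with kernels taken in $\cA$. The first summand consists of the advected laws. For $N\geq3$ the second contains all positive powers of the discriminant, so it is infinite-dimensional.

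\subsection{The number of polynomial conservation laws}
Give both $u_j$ and $u_{j,x}$ the degree $1$ and the \emph{index} $N-j$. In an affine density the factor $u_{0,x}=1$ is counted too, with degree $1$ and index $N$. Let $\nu(n,l)$ be the number of monomials in $u_1,\dots,u_N$ of degree $n$ and index $l$. It is the number of partitions of $l$ into at most $n$ parts, none larger than $N-1$. Thus $\nu(n,l)=0$ for $l<0$, and
\begin{equation*}
\sum_l\nu(n,l)q^l=\prod_{i=1}^{N-1}\frac{1-q^{n+i}}{1-q^i}.
\end{equation*}
These monomials have weight $\mu=(N-1)n-2l$.

We count the part of \eqref{space} whose densities have degree $n\geq1$ and index $l$, by the method of the Cayley-Sylvester formula for covariants. This part involves
\begin{itemize}
\item polynomials $g$ of degree $n-1$ and index $l$, hence of weight $\mu-N+1$;
\item polynomials $\phi$ of degree $n$ and index $l$, hence of weight $\mu$;
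\item invariants $I$ of degree $n$ and index $l-1$, which can be nonzero only if $\mu=-2$.
\end{itemize}
By lemma \ref{lem:split}(i), $\partial_N$ is injective on those $\phi$ that satisfy $Y\phi=0$.

If $\mu\geq-1$, then (S3) shows that $Y^{N+1}$ on the $g$'s and $Y$ on the $\phi$'s map onto their target weight spaces. Their kernels have dimensions $\nu(n-1,l)-\nu(n-1,l-N-1)$ and $\nu(n,l)-\nu(n,l-1)$. If $\mu\leq-2$, both maps are injective and only invariants contribute. At $\mu=-2$ the map $Y^{N+1}$ is bijective, so $\nu(n-1,l)=\nu(n-1,l-N-1)$. The number of independent invariants is the multiplicity of weight $0$ minus that of weight $-2$, namely $\nu(n,l-1)-\nu(n,l)$. One formula covers both cases.

\begin{prop}\label{prop:count}
Modulo trivial ones, the number of linearly independent autonomous polynomial conserved densities of \eqref{gr} of degree $n\geq1$ and index $l\geq0$ is
\begin{equation*}
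\nu(n-1,l)-\nu(n-1,l-N-1)-\nu(n,l)+\nu(n,l-1)
\end{equation*}
if $2l\leq(N-1)n+2$, and zero otherwise. If $2l<(N-1)n+2$, each of them is equivalent to an autonomous polynomial advected density. If $2l=(N-1)n+2$, no nontrivial one is.
\end{prop}

For instance, in degree $n=2$ there is one law for each odd $l\leq N$ and none for other $l$. This makes $\lceil N/2\rceil$ laws in all.

\section{The cases $N=2,3,4$}
We write $u,v,w,z$ for $u_1,u_2,u_3,u_4$, without rescaling. In this section ``basis'' means a basis of the autonomous polynomial conserved densities modulo trivial ones. Note that $A_{\phi g}=\phi A_g$ when $Y\phi=0$, and that $B_{I^{a+1}}=(a+1)I^aB_I$.

\subsection{$N=2$}
Here $Y=v\partial_u$, and a linear form has only constant invariants. The condition $Y^3g=0$ says that $g$ is at most quadratic in $u$. The trivial densities correspond to $g=g(v)$. A basis is therefore
\begin{equation*}
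v^b(uv_x-vu_x),\qquad v^b(u^2v_x-2uvu_x+2v^2)\qquad(b\geq0),
\end{equation*}
and all its members are advected. At $b=0$ they are equivalent to multiples of the momentum $uv_x$ and the energy $u^2v_x+v^2$ of the Gurevich-Zybin system. \cite{Pavlov}

\subsection{$N=3$}
The invariants are the polynomials in $\Delta=v^2-2uw$. The polynomial ring is the direct sum of the modules $V_{2b}$ generated by $\Delta^aw^b$ $(a,b\geq0)$. Hence the elements $\Delta^aZ^iw^b$ with $0\leq i\leq\min(3,2b)$ are linearly independent and span $\ker Y^4$. Here $Z=2u\partial_v+2v\partial_w$, and $Zw^{b+1}$, $Z^2w^{b+1}$, $Z^3w^{b+2}$ are nonzero multiples of
\begin{equation*}
vw^b,\qquad (2b+1)uw^b+b\Delta w^{b-1},\qquad (2b+3)uvw^b+b\Delta vw^{b-1}.
\end{equation*}
So $\ker Y^4$ is the free $\mathbb{R}[\Delta,w]$-module on $1,v,u,uv$. The $g$'s that give trivial densities are spanned by
\begin{equation*}
\partial_w(\Delta^aw^b)=b\Delta^aw^{b-1}-2au\Delta^{a-1}w^b .
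\end{equation*}
These relations eliminate exactly the powers of $w$ and the elements $u\Delta^aw^b$. A basis is therefore formed by the advected densities
\begin{equation*}
\Delta^{a+1}w^bw_x,\qquad \Delta^aw^b(vw_x-wv_x),\qquad \Delta^aw^b\big(uvw_x-(v^2+uw)v_x+3vwu_x-3w^2\big),
\end{equation*}
where $a,b\geq0$, together with
\begin{equation*}
E_a=\Delta^a(3w-2vu_x+uv_x),\qquad \cL E_a=-\frac{D_x\Delta^{a+1}}{2(a+1)}\qquad(a\geq0).
\end{equation*}
Several one-parameter series and individual laws in this space were found by Popowicz and Prykarpatsky. \cite{PopPry} Their Hamiltonian density $vu_x-w$ is equivalent to $-E_0/3$. By proposition \ref{prop:main}(ii), it has no smooth autonomous advected representative near the origin.

\subsection{$N=4$}
The advected laws are given by \eqref{Ag} with $Y^5g=0$. The invariants of the binary cubic are the polynomials in its discriminant, \cite{OlverCIT} which is proportional to
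\begin{equation*}
\Theta=3v^2w^2-8v^3z-6uw^3+18uvwz-9u^2z^2 .
\end{equation*}
Hence the densities
\begin{equation*}
\Theta^a\Big(4\frac{\partial\Theta}{\partial u}+3\frac{\partial\Theta}{\partial v}u_x+2\frac{\partial\Theta}{\partial w}v_x+\frac{\partial\Theta}{\partial z}w_x\Big)\qquad(a\geq0)
\end{equation*}
are linearly independent modulo the advected laws and span a complement to them.

\section{Conclusion}
Propositions \ref{prop:local} and \ref{prop:main} describe the autonomous analytic conservation laws of the generalized Riemann equation near every point of the jet space, for all $N\geq2$. Where the field $\cD$ does not vanish, a clock removes $Q$ from any law with autonomous density and flux, so only advected laws remain. At uniform flows there is no autonomous clock. There, analyticity forces the density to be affine up to a total derivative, and the part of $Q$ that cannot be removed is an invariant of the velocity polynomial.

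Two classes are not covered. The first consists of autonomous densities that are smooth but not analytic at a uniform flow. Proposition \ref{prop:local}(i) includes them, but does not single them out, and example \eqref{flat} shows that they need not be affine. The second consists of nonlocal conservation laws, such as those obtained from the Lax representation. \cite{Popo}

\begin{thebibliography}{99}
\bibitem{PopPry} Popowicz, Z. and Prykarpatsky, A. K., ``The non-polynomial conservation laws and integrability analysis of generalized Riemann type hydrodynamical equations,'' Nonlinearity {\bf 23}, 2517--2537 (2010).

\bibitem{GPPP} Golenia, J., Pavlov, M. V., Popowicz, Z., and Prykarpatsky, A. K., ``On a nonlocal Ostrovsky-Whitham type dynamical system, its Riemann type inhomogeneous regularizations and their integrability,'' SIGMA {\bf 6}, 002 (2010).

\bibitem{PAPP} Prykarpatsky, A. K., Artemovych, O. D., Popowicz, Z., and Pavlov, M. V., ``Differential-algebraic integrability analysis of the generalized Riemann type and Korteweg-de Vries hydrodynamical equations,'' J. Phys. A: Math. Theor. {\bf 43}, 295205 (2010).

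\bibitem{Pavlov} Pavlov, M. V., ``The Gurevich-Zybin system,'' J. Phys. A: Math. Gen. {\bf 38}, 3823--3840 (2005).

\bibitem{brudas} Brunelli, J. C. and Das, A., ``On an integrable hierarchy derived from the isentropic gas dynamics,'' J. Math. Phys. {\bf 45}, 2633--2645 (2004).

\bibitem{Popo} Popowicz, Z., ``The matrix Lax representation of the generalized Riemann equations and its conservation laws,'' Phys. Lett. A {\bf 375}, 3268--3272 (2011).

\bibitem{olvnut} Olver, P. J. and Nutku, Y., ``Hamiltonian structures for systems of hyperbolic conservation laws,'' J. Math. Phys. {\bf 29}, 1610--1619 (1988).

\bibitem{LiuTian} Tian, K. and Liu, Q. P., ``Conservation laws and symmetries of Hunter-Saxton equation: revisited,'' Nonlinearity {\bf 29}, 737--755 (2016).

\bibitem{GTLF} Gao, B., Tian, K., Liu, Q. P., and Feng, L., ``Conservation laws of the generalized Riemann equations at $N=2,3,4$,'' arXiv:1609.07825 (2016).

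\bibitem{GTLF2} Gao, B., Tian, K., Liu, Q. P., and Feng, L., ``Conservation laws of the generalized Riemann equations,'' J. Nonlinear Math. Phys. {\bf 25}, 122--135 (2018).

\bibitem{Olver} Olver, P. J., {\it Applications of Lie Groups to Differential Equations}, 2nd ed. (Springer, New York, 1993), Chaps.~4 and 5.

\bibitem{Cartan} Cartan, \'E., {\it Le\c{c}ons sur les invariants int\'egraux} (Hermann, Paris, 1922).

\bibitem{OlverCIT} Olver, P. J., {\it Classical Invariant Theory} (Cambridge University Press, Cambridge, 1999).

\bibitem{Hum} Humphreys, J. E., {\it Introduction to Lie Algebras and Representation Theory} (Springer, New York, 1972), Secs.~6 and 7.

\bibitem{CS} Cushman, R. and Sanders, J. A., ``Nilpotent normal forms and representation theory of $sl(2,\mathbb{R})$,'' Contemp. Math. {\bf 56}, 31--51 (1986).
\end{thebibliography}

\end{document}
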